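# A short proof of the Glaudo–Kravitz theorem on subset sums

Claude

*Autonomous unpublished manuscript*

**Abstract.** Glaudo and Kravitz determined when two finite multisets in an abelian group without 2-torsion have the same multiset of subset sums. Their proof uses cyclotomic units, Dirichlet's unit theorem, several rank computations and an inversion formula for a discrete Radon transform. We give a short, self-contained proof of the full theorem that uses none of these. We expand $\log|1+z|$ in a Fourier series and take a common eigenvector of the dilation operators on periodic functions. The only arithmetic input is the classical fact $L(1,\psi)\ne0$, whose short proof is included.

## 1. Introduction

Throughout, $G$ is an abelian group with no element of order 2. Thus doubling is injective on $G$, and every element of finite order has odd order. For a finite multiset $A$ in $G$, let $\operatorname{FS}(A)$ be the multiset of its $2^{|A|}$ subset sums, and let $\mu_A(g)$ be the multiplicity of $g$ in $A$. For a finitely supported function $w$ on $G$ and a set $S\subseteq G$, write $w(S)=\sum_{g\in S}w(g)$.

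If $g\in G$ has finite order $n\ge3$, let $\ell\geq 1$ be minimal with $2^\ell\equiv\pm1\pmod n$, and put
$$U(g)=\{g,2g,4g,\dots,2^{\ell-1}g\}.$$
A *move* on a multiset is one of the following operations.

* **Sign change:** replace one element $g$ by $-g$.
* **Exchange:** replace a submultiset $U(g)$ by $U(h)$, where $g$ and $h$ generate the same nontrivial finite cyclic subgroup.

These are the moves of [GK]. Their move $\iota(\alpha U_n)\leadsto\iota(\beta U_n)$ is the exchange with $g=\iota(\alpha)$ and $h=\iota(\beta)$.

**Theorem 1** (Glaudo–Kravitz [GK]). *Let $A,B$ be finite multisets in $G$. Put $\mu=\mu_A-\mu_B$ and $\nu(g)=\mu(g)+\mu(-g)$. The following are equivalent.*

(i) *$\operatorname{FS}(A)=\operatorname{FS}(B)+s$ for some $s\in G$.*

(ii) *The following two conditions hold (in the notation of [GK], $\mu\in V(G)$):*
$$\nu(2g)=\nu(g)\quad\text{for every } g\in G, \tag{D}$$
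$$\mu(H)=0\quad\text{for every subgroup } H\le G. \tag{S}$$

(iii) *There are multisets $A=E_0,E_1,\dots,E_m=B$ such that each $E_{i+1}$ is obtained from $E_i$ by a move, and $\operatorname{FS}(E_{i+1})=\operatorname{FS}(E_i)+s_i$ for some $s_i\in G$.*

**Theorem 2** (Glaudo–Kravitz [GK]). *The three statements remain equivalent if one also requires $s=0$ in* (i), *$\sum_g\mu(g)g=0$ in* (ii), *and $\sum_i s_i=0$ in* (iii).

### Previous work

Ciprietti and Glaudo [CG] characterized the groups in which sign changes alone suffice. Glaudo and Kravitz built on that work to prove Theorems 1 and 2. I know of no other proof.

The hard implication is (i)⇒(ii), which [GK] proves in three stages.

1. For $\mathbb Z/n\mathbb Z$, they compare the rank of $V(\mathbb Z/n\mathbb Z)$ with the rank of a group of multiplicative relations. This uses Dirichlet's unit theorem and the finite index of a system of cyclotomic units [W, Theorems 8.3 and 4.12], which itself rests on $L(1,\psi)\neq0$. It also uses the full-rank lemma [CG, Lemma 4.4], whose proof is described in [CG] as the hardest in that paper.
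2. They pass to $(\mathbb Z/n\mathbb Z)^r$ using the Radon inversion formula [CG, Theorem 1.2] and functoriality properties of $V(G)$.
3. They adjoin factors $\mathbb Z$ by a separate combinatorial induction.

### What is new

The contribution of this paper is the proof of (i)⇒(ii) in Section 3.2. It replaces all three stages by one identity, equation (4), and one short lemma, Lemma 4. It needs no algebraic number theory, no rank computation, no Radon transform and no reduction to cyclic groups. No result of [CG] or [GK] is assumed.

Some ideas are borrowed. The first step, applying characters, is the same as in [CG, GK]. Reducing a lattice modulo a large odd number is suggested in a remark in [GK]. Sections 3.1, 3.3 and 3.4 are condensed versions of the elementary arguments in [GK]. The connection between relations among the numbers $\log|1-z|$ and the values $L(1,\psi)$ is classical, and underlies the independence theorems of Franz [F] and Bass [B].

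## 2. A lemma on periodic functions

Let $\mathbb N=\{1,2,\dots\}$. We use Dirichlet's theorem $L(1,\psi)\ne0$ in the following form, which is proved in Section 4.

**Fact 3** (Dirichlet). *If $\psi:\mathbb N\to\mathbb C$ is periodic and completely multiplicative, with $\psi(1)=1$, then the series $\sum_{k\ge1}\psi(k)/k$ does not converge to $0$.*

**Lemma 4.** *Let $f:\mathbb N\to\mathbb C$ be periodic. If $\sum_{k\ge1}f(km)/k$ converges to $0$ for every $m\in\mathbb N$, then $f=0$.*

*Proof.* Fix a period $N$. The $N$-periodic functions satisfying the hypothesis form a finite-dimensional complex vector space $W$. The dilations $(T_mf)(k)=f(mk)$ commute and map $W$ into itself. So if $W\ne0$, they have a common eigenvector $\psi\in W$:
$$\psi(mk)=\lambda_m\psi(k)\qquad(m,k\in\mathbb N).$$
Taking $k=1$ shows that $\psi(1)\ne0$, since otherwise $\psi=0$. Normalize so that $\psi(1)=1$. Then $\lambda_m=\psi(m)$, so $\psi$ is completely multiplicative. But $\sum_k\psi(k)/k=0$ because $\psi\in W$. This contradicts Fact 3. ∎

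## 3. Proof of Theorems 1 and 2

### 3.1. A reformulation of (S)

The letter $C$ always denotes a finite cyclic subgroup of $G$, possibly trivial, and $C^\times$ denotes its set of generators.

Suppose that (D) holds. If $g$ has infinite order, then the finitely supported function $\nu$ is constant on the infinite set $\{g,2g,4g,\dots\}$, so $\nu(g)=0$. Hence, for any subgroup $H$, the elements of infinite order cancel in pairs $\pm g$ in the sum $\mu(H)$. Grouping the other elements by the subgroup they generate gives
$$\mu(H)=\sum_{C\le H}\mu(C^\times). \tag{1}$$
Therefore, given (D), condition (S) is equivalent to
$$\mu(C^\times)=0\quad\text{for every } C. \tag{S$'$}$$
Indeed, (S′) implies (S) by (1), and (S) implies (S′) by (1) and induction on $|C|$.

### 3.2. Proof that (i) implies (ii)

To check (D) at a given $g$ and (S) at a given $H$, we may replace $G$ by the subgroup $G_0$ generated by $A,B,s,g$, and replace $H$ by $H\cap G_0$. So assume that $G=T\times\mathbb Z^d$, with $T$ finite of odd order.

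Let $X$ be the group of characters $\chi:G\to\mathbb C^\times$ of finite odd order. For finitely supported $w:G\to\mathbb C$, put $\widehat w(\chi)=\sum_g w(g)\chi(g)$. Then
$$\widehat w(\chi)=0\ \text{ for all }\chi\in X\quad\Longrightarrow\quad w=0. \tag{2}$$
Indeed, for large odd $M$ the support of $w$ injects into the odd-order quotient $T\times(\mathbb Z/M\mathbb Z)^d$, where Fourier inversion applies.

**Step 1: the basic identity.** For $\chi\in X$ we have
$$\sum_{x\in\operatorname{FS}(A)}\chi(x)=\prod_{a\in A}(1+\chi(a)),$$
and likewise for $B$. No factor vanishes, because $\chi$ has odd order. Since $|\chi(s)|=1$, condition (i) gives
$$\sum_g\mu(g)\log|1+\chi(g)|=0\qquad\text{for all }\chi\in X.$$

Every root of unity $z$ of odd order satisfies
$$\log|1+z|=\mathbf 1_{z=1}\log2+\sum_{k\ge1}\frac{\operatorname{Re}(z^k-z^{2k})}{k}. \tag{3}$$
This is clear for $z=1$. For $z\ne1$, write $1+z=(1-z^2)/(1-z)$ and use the series $-\log|1-u|=\sum_{k\geq1}\operatorname{Re}(u^k)/k$, valid for $|u|=1$, $u\ne1$.

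Fix $\chi\in X$, of order $N$, and define the $N$-periodic function
$$f(k)=\operatorname{Re}\big(\widehat\mu(\chi^k)-\widehat\mu(\chi^{2k})\big).$$
Put $z=\chi^m(g)$ in (3), multiply by $\mu(g)$ and sum over $g$. We obtain
$$\boxed{\ \mu(\ker\chi^m)\log2+\sum_{k\ge1}\frac{f(km)}k=0\qquad\text{for all } m\in\mathbb N.\ } \tag{4}$$

**Step 2: both terms in (4) vanish.** Choose $r\ge1$ with $2^r\equiv1\pmod N$, and add the equations (4) for $m=1,2,4,\dots,2^{r-1}$. The series cancel term by term, because
$$\sum_{j=0}^{r-1}f(2^jk)=\operatorname{Re}\big(\widehat\mu(\chi^k)-\widehat\mu(\chi^{2^rk})\big)=0 .$$
Also $\ker\chi^{2^j}=\ker\chi$, since $N$ is odd. What remains is $r\,\mu(\ker\chi)\log 2=0$. As $\chi$ was arbitrary,
$$\mu(\ker\chi)=0\qquad\text{for all }\chi\in X. \tag{5}$$
Applying (5) to $\chi^m$ shows that the first term of (4) vanishes for every $m$. Hence so does the second.

**Step 3: proof of (D).** Lemma 4 now gives $f(1)=0$. Since $\widehat\nu=2\operatorname{Re}\widehat\mu$, this says that $\widehat\nu(\chi)=\widehat\nu(\chi^2)$, and this holds for every $\chi\in X$. But $\widehat\nu(\chi^2)$ is the transform at $\chi$ of the function $\sum_h\nu(h)\mathbf 1_{\{2h\}}$. By (2), this function equals $\nu$. Evaluating at $2g$, and using that doubling is injective, gives $\nu(g)=\nu(2g)$.

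**Step 4: proof of (S).** Consider the function
$$w=\sum_C\mu(C^\times)\,\frac{\mathbf 1_C}{|C|},$$
where only finitely many terms are nonzero. The transform of $\mathbf 1_C/|C|$ at $\chi$ is $1$ if $C\le\ker\chi$, and $0$ otherwise. So (1) and (5) give $\widehat w(\chi)=\mu(\ker\chi)=0$ for all $\chi\in X$. By (2), $w=0$.

If (S′) failed, we could choose $C$ of largest order with $\mu(C^\times)\ne0$. At a generator of $C$, the function $w$ would take the value $\mu(C^\times)/|C|\ne0$. Hence (S′) holds, and so does (S). ∎

### 3.3. Proof that (ii) implies (iii) and (iii) implies (i)

**Every move translates FS.** We have $\operatorname{FS}(E\cup E')=\operatorname{FS}(E)+\operatorname{FS}(E')$, where the union and the sum count multiplicities. So it suffices to examine the part that is replaced.

For a sign change, $\operatorname{FS}(\{-g\})=\operatorname{FS}(\{g\})-g$. For an exchange, let $C=\langle g\rangle$ have order $n$. Binary expansion gives
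$$\operatorname{FS}(U(g))=\{0,g,2g,\dots,(2^\ell-1)g\}.$$
If $2^\ell=qn+1$, this consists of $q$ copies of $C$ and one extra $0$. If $2^\ell=qn-1$, its translate by $g$ consists of $q$ copies of $C$ with one $0$ removed. In both cases, up to translation, it does not depend on the generator $g$ of $C$.

**Under (ii), moves lead from $A$ to $B$.** We use induction on $\sum_g|\nu(g)|$. Sign changes in $A$ do not alter $\nu$. Also, (ii) depends only on $\nu$, since $\nu(H)=2\mu(H)$.

If $\nu=0$, then $A$ and $B$ have equally many elements in each set $\{g,-g\}$, so sign changes suffice.

Otherwise, since $\nu(G)=0$, there is a $g$ with $\nu(g)>0$. By Section 3.1, $C=\langle g\rangle$ is finite and $\nu(C^\times)=2\mu(C^\times)=0$. So another generator $h$ of $C$ has $\nu(h)<0$. In particular, $C$ is nontrivial.

Put $O(g)=U(g)\cup(-U(g))$, and define $O(h)$ in the same way. By the definition of $\ell$, each of these sets consists of $2\ell$ distinct generators of $C$ and is permuted by doubling. Since $\nu$ is even and satisfies (D), it is positive on $O(g)$ and negative on $O(h)$.

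Thus $A$ contains $x$ or $-x$ for each $x\in U(g)$. After sign changes we may assume that $U(g)\subseteq A$. Exchanging $U(g)$ for $U(h)$ replaces $\nu$ by
$$\nu-\mathbf 1_{O(g)}+\mathbf 1_{O(h)}.$$
This preserves (D) and (S′), and it lowers $\sum_x|\nu(x)|$ by $4\ell$. The induction is complete, so (ii) implies (iii).

Finally, (iii) gives (i) with $s=-\sum_i s_i$. This proves Theorem 1. ∎

### 3.4. Proof of Theorem 2

Each statement in Theorem 2 includes the corresponding statement in Theorem 1. So we may assume that all three statements of Theorem 1 hold.

Let $\operatorname{FS}(A)=\operatorname{FS}(B)+s$. Then $A$ and $B$ have the same size $q$. Pairing subsets with their complements gives $2\sum\operatorname{FS}(A)=2^q\sum A$, and likewise for $B$. Hence $2^q\big(\sum A-\sum B-2s\big)=0$. Since doubling is injective,
$$\sum_g\mu(g)g=2s.$$
In particular $s$ is unique, so $s=-\sum_i s_i$ for every sequence as in (iii). Each of the three additional requirements is therefore equivalent to $s=0$. ∎

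## 4. Dirichlet's nonvanishing theorem

Fact 3 is the textbook theorem, because such a function $\psi$ is a Dirichlet character modulo its least period $q$. Indeed, if a prime $p\mid q$ had $\psi(p)\ne0$, then $\psi(p)\psi(k+q/p)=\psi(p)\psi(k)$ would make $q/p$ a period.

For completeness we give a proof. It is classical: it applies Landau's positivity argument to a product going back to Ingham [I]; see also [N, Bat].

*Proof of Fact 3.* Suppose that $\sum_k\psi(k)/k=0$. Convergence forces $\psi$ to have mean zero over a period, so its partial sums are bounded. Thus $L(s,\psi)=\sum_k\psi(k)k^{-s}$ and $L(s,\overline\psi)$ are holomorphic for $\operatorname{Re}s>0$, and both vanish at $s=1$. The only singularity of $\zeta(s)$ in this half-plane is a simple pole at $1$. Therefore
$$Z(s)=\zeta(s)^2L(s,\psi)L(s,\overline\psi)$$
is holomorphic for $\operatorname{Re}s>0$.

Since $\psi$ is bounded and completely multiplicative, $|\psi|\le1$. For $\operatorname{Re}s>1$, the Euler products give
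$$Z(s)=\prod_p\exp\Big(\sum_{j\ge1}\frac{2+2\operatorname{Re}\psi(p^j)}{j\,p^{js}}\Big)=\sum_{n\ge1}\frac{a_n}{n^s},\qquad a_n\ge0.$$
For a prime $p$, put $t=\operatorname{Re}\psi(p)$. Then $\operatorname{Re}\psi(p^2)=2t^2-|\psi(p)|^2\ge2t^2-1$, so
$$a_{p^2}=2(1+t)^2+1+\operatorname{Re}\psi(p^2)\ \ge\ 2(1+t)^2+2t^2\ \ge\ 1.$$
The Taylor series of $Z$ about $2$ converges at $1/2$. All terms below are nonnegative, so we may interchange the sums:
$$Z(\tfrac12)=\sum_{j\ge0}\frac{(3/2)^j}{j!}\sum_{n\geq1}\frac{a_n(\log n)^j}{n^2}=\sum_{n\geq1}\frac{a_n}{\sqrt n}\ \ge\ \sum_p\frac1p=\infty.$$
This is a contradiction. ∎

**Remark.** Any proof of Theorem 1 also proves infinitely many cases of Fact 3, so this input is intrinsic to the problem.

To see this, let $n\equiv5\pmod8$ be positive and squarefree, and let $\psi$ be the Jacobi symbol modulo $n$. It is even and primitive, and $\psi(2)=-1$. In $\mathbb Z/n\mathbb Z$ take $A=\psi^{-1}(1)$ and $B=\psi^{-1}(-1)$. Then $\mu=\psi$ violates (D). For $\chi(g)=e^{2\pi ijg/n}$, equation (3) and the Gauss sum $\widehat\mu(\chi^k)=\psi(jk)\sqrt n$ give
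$$\sum_g\mu(g)\log|1+\chi(g)|=2\sqrt n\,\psi(j)L(1,\psi).$$
The products $\prod_{a\in A}(1+\chi(a))$ and $\prod_{b\in B}(1+\chi(b))$ are positive, because $A=-A$ and $B=-B$. So $L(1,\psi)=0$ would give $\operatorname{FS}(A)=\operatorname{FS}(B)$, contradicting Theorem 1.
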